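\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\htop}{h_{\operatorname{top}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Entropy of saturated sets by random gluing]
{Entropy of Saturated Sets in Nonuniformly Hyperbolic Systems: a Proof by Random Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang, Liao, Sun and Tian attached to an ergodic hyperbolic measure of a $C^{1+\alpha}$ diffeomorphism $f$ a set $\tL$ of full measure. They proved that
$$\htop(f,G_\mu)=h_\mu(f)$$
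for each invariant measure $\mu$ on $\tL$, where $G_\mu$ is the set of generic points of $\mu$, and that
$$\htop(f,G_K)=\inf\{h_\mu(f)\mid\mu\in K\}$$
for the saturated set $G_K$ of each nonempty compact connected set $K$ of such measures with a common hyperbolic rate.

We give a short proof of both equalities. We glue independent random orbit segments of linearly growing length. The strong law of large numbers then gives both the statistics of the glued orbit and the lower bound for the entropy. The proof needs no ergodic decomposition, separated sets or entropy structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a continuous map $f$ of a compact metric space $(M,d)$. For a Borel set $\Gamma\subset M$, let $\cM_{inv}(\Gamma,f)$ be the space of invariant Borel probability measures that give $\Gamma$ full mass, with the weak$^*$ topology. The statistics of a point $x$ are recorded by the set $V(x)$ of limit points of its empirical measures
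$$\cE_n(x)=\frac1n\sum_{t=0}^{n-1}\delta_{f^tx}.$$
The \emph{saturated set} of $K\subset\cM_{inv}(M,f)$ is $G_K=\{x\mid V(x)=K\}$, and $G_\mu=G_{\{\mu\}}$ is the set of generic points of $\mu$.

Bowen \cite{Bowen} defined topological entropy for noncompact sets and showed that $\htop(f,G_\mu)=h_\mu(f)$ for ergodic $\mu$. For a nonergodic measure the set $G_\mu$ may be empty, so some way of joining orbits is needed. The equality holds for all invariant measures of full shifts \cite{Cajar}, and of systems with specification or the almost product property \cite{FLP,PS}. Pfister and Sullivan \cite{PS} also computed $\htop(f,G_K)$ under an additional uniform separation hypothesis. Versions for systems approximated by subsystems with specification are given in \cite{HT,HTWZ}. This paper concerns the nonuniformly hyperbolic case, which is due to Liang, Liao, Sun and Tian \cite{LLST}.

We recall their results. From here on, $f$ is a $C^{1+\alpha}$ diffeomorphism of a compact connected Riemannian manifold $M$ without boundary.

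\begin{Def}
Fix $\beta_1,\beta_2\gg\epsilon>0$. For $k\ge1$, a point $x$ belongs to the \emph{hyperbolic block} $\Lambda_k$ if its orbit carries a $Df$-invariant splitting $E^s\oplus E^u$ such that, for all $t\in\mathbb Z$ and $n\ge1$,
\begin{gather*}
\|Df^n|E^s_{f^tx}\|\le e^{\epsilon(k+|t|)}e^{-(\beta_1-\epsilon)n},\qquad
\|Df^{-n}|E^u_{f^tx}\|\le e^{\epsilon(k+|t|)}e^{-(\beta_2-\epsilon)n},\\
\tan\angle(E^s_{f^tx},E^u_{f^tx})\ge e^{-\epsilon(k+|t|)}.
\end{gather*}
The union $\Lambda=\bigcup_k\Lambda_k$ is the \emph{Pesin set}.
\end{Def}

Fix an ergodic hyperbolic measure $\omega$ with no Lyapunov exponent in $(-\beta_1,\beta_2)$, so that $\omega(\Lambda)=1$. Put
$$\tL_k=\supp(\omega|_{\Lambda_k}),\qquad \tL=\bigcup_{k\ge1}\tL_k .$$

\begin{Thm}[\cite{LLST}]\label{measure}
If $\mu\in\cM_{inv}(\tL,f)$, then $\htop(f,G_\mu)=h_\mu(f)$.
\end{Thm}

For a sequence $\eta=\{\eta_l\}$ decreasing to zero, the measures with \emph{hyperbolic rate} $\eta$ form the set
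$$\cM(\tL,\eta)=\{\mu\in\cM_{inv}(M,f)\mid \mu(\tL_l)\ge1-\eta_l\text{ for all }l\ge1\}.$$

\begin{Thm}[\cite{LLST}]\label{set}
If $K\subset\cM(\tL,\eta)$ is nonempty, compact and connected, then
$$\htop(f,G_K)=\inf\{h_\mu(f)\mid\mu\in K\}.$$
\end{Thm}

The proof in \cite{LLST} approximates each measure by rational combinations of ergodic ones. It obtains separated sets of returning points from Katok's entropy formula and a quantitative recurrence theorem, arranges them in a pseudo-orbit with four levels of indices, and controls the shadowing orbit in Lyapunov charts. For Theorem \ref{set} it also quotes Newhouse's bound on local entropy \cite{Newhouse} and Downarowicz's theory of entropy structures \cite{Dow}. Yin, Chen and Zhou \cite{YCZ} extended Theorem \ref{measure} to pressure, using the same construction and a distribution principle.

We start instead from two relations that hold for every invariant measure $\mu$, every finite partition $\xi$ and every $n\geq 1$:
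$$\int\cE_n(x)\,d\mu(x)=\mu,\qquad
H_\mu\Big(\bigvee_{t=0}^{n-1}f^{-t}\xi\Big)\ge n\,h_\mu(f,\xi).$$
They say that an orbit segment drawn at random from $\mu$ has the right statistics and enough information \emph{on average}, whatever its length and whether or not $\mu$ is ergodic. We therefore glue a single sequence of independent segments, of lengths $m,2m,3m,\dots$, and apply the law of large numbers. This proves Theorem \ref{measure}. Theorem \ref{set} requires in addition one partition that captures almost all the entropy of every measure in $K$. We obtain it from an explicit finite generator.

Apart from textbook facts, we quote only the weak shadowing lemma and Bowen's general upper bound. Both are also quoted in \cite{LLST}. Several of the ideas have earlier sources. Joining points of $\tL_k$ by orbits of $\omega$ is taken from \cite{Hirayama,LLST}, and moving through $K$ in small steps from \cite{Sigmund,PS}. Independent blocks are a classical device on shift spaces; see for instance \cite{FO}. Our covering argument is the entropy distribution principle \cite{TV}, and a bounded loss of entropy is removed by passing to a power of $f$, as in \cite{Bowen}. Theorem \ref{uniform} is a partition form of Newhouse's estimate, and its proof is related to Ma\~n\'e's partitions of variable diameter \cite{Mane}.

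\section{Dynamics on hyperbolic blocks}

The blocks $\Lambda_k$ are compact and increasing, and $f^{\pm1}\Lambda_k\subset\Lambda_{k+1}$; see \cite{Pollicott}. Hence the sets $\tL_k\subset\Lambda_k$ are compact and increasing, and the level
$$\kappa(x)=\min\{k\ge1\mid x\in\Lambda_k\},\qquad x\in\Lambda,$$
satisfies $|\kappa(fx)-\kappa(x)|\le1$. We write $d_n(x,y)=\max_{0\le t<n}d(f^tx,f^ty)$.

\subsection{Weak shadowing}

\begin{Thm}[Weak shadowing lemma \cite{Katok,Pollicott,Hirayama}]\label{shadow}
There are radii $r_k=r_0e^{-ak}$, with $r_0,a>0$, and numbers $\delta_k>0$ with the following property. Suppose that points $w_n$ and positive integers $s_n$ satisfy
\begin{equation}\label{pseudo}
w_n\in\Lambda_{s_n},\qquad |s_{n+1}-s_n|\le1,\qquad d(fw_n,w_{n+1})\le\delta_{s_n}
\end{equation}
for all $n\in\mathbb Z$. Then there is exactly one $z\in M$ such that $d(f^nz,w_n)\le r_{s_n}$ for all $n\in\mathbb Z$.
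\end{Thm}

The values of $r_0$ and $a$ will not matter. For $x\in\Lambda$ and $y\in M$, uniqueness applied to $w_n=f^nx$ and $s_n=\kappa(f^nx)$ gives
\begin{equation}\label{expansive}
d(f^nx,f^ny)\le r_{\kappa(f^nx)}\ \text{ for all }n\in\mathbb Z\quad\Longrightarrow\quad x=y.
\end{equation}

\subsection{Gluing orbit segments}

\begin{Lem}\label{glue}
Suppose $\tL_l\neq\emptyset$. There are integers $l=l_1\le l_2\le\cdots$ tending to infinity, and positive integers $L_i=o(i)$, with the following property. If $n_i\ge1$ and $x_i,f^{n_i}x_i\in\tL_{l_i}$ for all $i\ge1$, then there are a point $z$ and integers $0=t_1<t_2<\cdots$ such that
$$1\le t_{i+1}-t_i-n_i\le L_i\quad\text{and}\quad d_{n_i}(f^{t_i}z,x_i)\le r_{l_i}\qquad\text{for all }i\ge1.$$
\end{Lem}

\begin{proof}
Let $k\ge l$ and $\delta_k'=\min\{\delta_1,\dots,\delta_{k+1}\}$. Cover $\tL_k$ by finitely many open sets that meet it and have diameter at most $\delta'_k$. Each such set $U$ has $\omega(U\cap\Lambda_k)>0$. By ergodicity, for each ordered pair $U,U'$ some point of $U\cap\Lambda_k$ reaches $U'\cap\Lambda_k$ at a positive time. There are finitely many pairs, so there is an integer $R_k$ such that any $u,v\in\tL_k$ admit a point $y$ and a time $1\le g\le R_k$ with
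\begin{equation}\label{bridge}
y,\,f^gy\in\Lambda_k,\qquad d(u,y)\le\delta'_k,\qquad d(f^gy,v)\le\delta'_k.
\end{equation}
Let $l_i$ increase from $l$ to infinity in steps of $0$ or $1$, so slowly that $L_i:=R_{l_{i+1}}$ is $o(i)$.

Given the segments, take $y_i,g_i$ from \eqref{bridge} with $k=l_{i+1}$, $u=f^{n_i}x_i$ and $v=x_{i+1}$. Let $(w_n)_{n\in\mathbb Z}$ be the sequence
$$\dots,f^{-1}x_1;\quad x_1,\dots,f^{n_1-1}x_1;\quad y_1,\dots,f^{g_1-1}y_1;\quad x_2,\dots,f^{n_2-1}x_2;\quad\dots$$
with $w_0=x_1$, and let $t_i$ be the index at which the segment of $x_i$ starts. Put $k_n=l_1$ for $n<n_1$, and $k_n=l_{i+1}$ along the segments of $y_i$ and $x_{i+1}$. Define $s_n=\max\{k_n,\kappa(w_n)\}$, so that $w_n\in\Lambda_{s_n}$.

At a jump, that is, when $fw_n\ne w_{n+1}$, both points lie in $\Lambda_{k_{n+1}}$. Thus $s_{n+1}=\max\{k_{n+1},\kappa(fw_n)\}$ for every $n$, which gives $|s_{n+1}-s_n|\le1$. At a jump we have $s_n\le s_{n+1}+1=k_{n+1}+1$, and so $d(fw_n,w_{n+1})\le\delta'_{k_{n+1}}\le\delta_{s_n}$. This verifies \eqref{pseudo}. Since $s_n\ge l_i$ along the segment of $x_i$, the point $z$ given by Theorem \ref{shadow} is as required.
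\end{proof}

\section{Entropy of noncompact sets}

Let $B_n(y,\varepsilon)=\{x\mid d_n(x,y)<\varepsilon\}$. For $E\subset M$ and $s\in\mathbb R$, put
$$\mathcal Y(E;s,\varepsilon)=\lim_{n\to\infty}\ \inf\sum_u e^{-sn_u},$$
where the infimum runs over the finite or countable covers of $E$ by balls $B_{n_u}(y_u,\varepsilon)$ with all $n_u\ge n$. The topological entropy of $E$ is
$$\htop(f,E)=\sup_{\varepsilon>0}\ \inf\{s\mid\mathcal Y(E;s,\varepsilon)=0\}.$$

\begin{Prop}[{Bowen \cite[Theorem 2]{Bowen}}]
For a continuous map of a compact metric space and any $s\ge0$, the set of points $x$ such that $h_\mu(f)\le s$ for some $\mu\in V(x)$ has topological entropy at most $s$.
\end{Prop}

In particular,
\begin{equation}\label{upper}
\htop(f,G_K)\le\inf\{h_\mu(f)\mid\mu\in K\}.
\end{equation}

For the lower bounds we use partitions into cubes. Embed $M$ smoothly in some $\mathbb R^N$, equipped with the maximum norm $|\cdot|$. After a dilation, there is a constant $C$ such that
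$$d(x,y)\le|x-y|\le C\,d(x,y)\qquad\text{for all }x,y\in M.$$
For $\rho>0$, let $[x]_\rho\in\mathbb Z^N$ be the coordinatewise integer part of $x/\rho$, and let $\xi_\rho$ be the finite partition of $M$ by the value of $[x]_\rho$. Its elements have diameter at most $\rho$. For every integer $q\ge1$,
\begin{equation}\label{cubes}
d(x,y)\le q\rho/C\quad\Longrightarrow\quad\big|[x]_\rho-[y]_\rho\big|\le q.
\end{equation}
Taking $q=1$, we see that a set of diameter at most $\rho/C$ meets at most $2^N$ elements of $\xi_\rho$.

Theorem \ref{measure} will follow from the first of the next two statements, and Theorem \ref{set} from the two together.

\begin{Thm}\label{lower}
Let $K\subset\cM(\tL,\eta)$ be nonempty, compact and connected. Then $G_K\neq\emptyset$, and for all $m\ge1$ and $\rho>0$,
$$\htop(f,G_K)\ge\frac1m\Big(\inf_{\nu\in K}h_\nu(f^m,\xi_\rho)-N\log2\Big).$$
\end{Thm}

\begin{Thm}\label{uniform}
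Given $\eta$ and $\gamma>0$, there is $r>0$ such that
$$\frac1m\,h_\nu(f^m,\xi)\ge h_\nu(f)-\gamma$$
for all $\nu\in\cM(\tL,\eta)$, all $m\ge1$, and all finite Borel partitions $\xi$ whose elements have $d_m$-diameter at most $r$.
\end{Thm}

\section{Proofs of Theorem \ref{lower} and Theorem \ref{measure}}

Write $S_i=1+2+\dots+i$. We will often use that a sum over $j\le i$ of terms of size $o(j)$ is $o(S_i)$. Fix a sequence $\{\varphi_q\}$ that is dense in the unit ball of $C(M)$. The metric
$$D(\mu,\nu)=\sum_{q\ge1}2^{-q}\Big|\int\varphi_q\,d\mu-\int\varphi_q\,d\nu\Big|$$
induces the weak$^*$ topology and has convex balls. The following lemma is trivial when $K$ is a single measure.

\begin{Lem}\label{path}
For a nonempty compact connected set $K\subset\cM_{inv}(M,f)$, there are $\nu_1,\nu_2,\ldots\in K$ such that the set of limit points of
$\bar\nu_i=S_i^{-1}\sum_{j\le i}j\,\nu_j$ is $K$.
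\end{Lem}

\begin{proof}
Take a sequence in $K$ all of whose tails are dense. By connectedness, its $q$th term can be joined to the next by a finite chain in $K$ with steps shorter than $1/q$. Together these chains form a sequence $(\mu_k)$ with limit set $K$ and $D(\mu_k,\mu_{k+1})\to0$.

Let $i_0=0$. Put $\nu_i=\mu_k$ for $i_{k-1}<i\le i_k$, where $i_k>i_{k-1}$ is so large that $D(\bar\nu_{i_k},\mu_k)<1/k$. For $i_k\le i\le i_{k+1}$, the measure $\bar\nu_i$ is a convex combination of $\bar\nu_{i_k}$ and $\mu_{k+1}$. Hence $D(\bar\nu_i,\mu_k)\le1/k+D(\mu_{k+1},\mu_k)$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $h=\inf_{\nu\in K}h_\nu(f^m,\xi_\rho)$ and $\varepsilon=\rho/(4C)$. Choose $l$ with $r_l\le\varepsilon$ and $\eta_l<1/2$; in particular $\tL_l\ne\emptyset$. Take $l_j,L_j$ from Lemma \ref{glue} and $\nu_j$ from Lemma \ref{path}. By invariance, the set
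$$A_j=\tL_{l_j}\cap f^{-mj}\tL_{l_j}$$
satisfies $\theta_j:=1-\nu_j(A_j)\le2\eta_{l_j}<1$, and so $\theta_j\to0$. Let $P_j=\nu_j(\,\cdot\mid A_j)$, and give $\Omega=\prod_{j\ge1}A_j$ the product measure $P=\prod_{j\ge1}P_j$. For each $\bx=(x_j)\in\Omega$, choose a point $z(\bx)$ and times $t_j=t_j(\bx)$ by Lemma \ref{glue}, with $n_j=mj$. These choices need not be measurable.

\smallskip
\noindent\textbf{Step 1. The law of large numbers.}
Kolmogorov's strong law says that independent random variables $Y_j$ with $\sum_j\operatorname{Var}(Y_j)/S_j^2<\infty$ satisfy
$$\frac1{S_i}\sum_{j\le i}(Y_j-\mathbb EY_j)\to0\quad\text{almost surely}.$$
Its hypothesis holds whenever $\|Y_j\|_{L^2}=O(j)$. We apply it twice.

First take $Y_j=\frac1m\sum_{t=0}^{mj-1}\varphi_q(f^tx_j)$, so that $|Y_j|\le j$. Under $\nu_j$ its mean is $j\int\varphi_q\,d\nu_j$, and conditioning on $A_j$ changes the mean by at most $2j\theta_j=o(j)$. Therefore, almost surely,
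\begin{equation}\label{statistics}
\frac1{mS_i}\sum_{j\le i}\sum_{t=0}^{mj-1}\varphi_q(f^tx_j)-\int\varphi_q\,d\bar\nu_i\longrightarrow0\qquad\text{for every }q.
\end{equation}

Next let $\zeta_j=\bigvee_{t=0}^{j-1}f^{-mt}\xi_\rho$, and take for $Y_j$ the information
$$I_j=-\log P_j(\zeta_j(x_j)),$$
where $\zeta_j(x)$ is the element of $\zeta_j$ containing $x$. With $b=\log\#\xi_\rho$, the partition $\zeta_j$ has at most $e^{bj}$ elements. Hence $P(I_j>bj+u)\le e^{-u}$ for $u\ge0$, and $\|I_j\|_{L^2}=O(j)$. The mean of $I_j$ is $H_{P_j}(\zeta_j)$. Subadditivity, followed by conditioning on the partition $\{A_j,M\setminus A_j\}$, gives
$$jh\le H_{\nu_j}(\zeta_j)\le\log2+H_{P_j}(\zeta_j)+\theta_j\,bj.$$
Thus $\mathbb EI_j\ge jh-o(j)$, and almost surely
\begin{equation}\label{information}
\liminf_{i\to\infty}\frac1{S_i}\sum_{j\le i}I_j\ge h.
\end{equation}

\smallskip
\noindent\textbf{Step 2. If $\bx$ satisfies \eqref{statistics}, then $z(\bx)\in G_K$.}
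Let $T_i=\sum_{j\le i}(mj+L_j)$. For large $n$, define $i=i(n)$ by $T_i\le n<T_{i+1}$. This index does not depend on $\bx$, and since $L_j=o(j)$,
\begin{equation}\label{time}
n=mS_i+o(S_i).
\end{equation}
For every $\bx$, the intervals $[t_j,t_j+mj)$ with $j\le i$ are disjoint, lie in $[0,n)$, and have total length $mS_i$. On the $j$th interval, the orbit of $z(\bx)$ follows that of $x_j$ within distance $r_{l_j}$, and $r_{l_j}\to0$. By uniform continuity of $\varphi_q$,
$$\sum_{t=0}^{n-1}\varphi_q(f^tz(\bx))=\sum_{j\le i}\sum_{t=0}^{mj-1}\varphi_q(f^tx_j)+o(S_i).$$
With \eqref{statistics} and \eqref{time}, this gives $D(\cE_n(z(\bx)),\bar\nu_{i(n)})\to0$. As $i(n)$ runs through all large integers, $V(z(\bx))=K$. In particular $G_K\ne\emptyset$.

\smallskip
\noindent\textbf{Step 3. Bowen balls have small probability.}
Fix $\gamma>0$. By Step 1, there are an integer $i_*$ and a measurable set $\Omega'\subset\Omega$ with $P(\Omega')>0$, on which \eqref{statistics} holds and
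$$\sum_{j\le i}I_j\ge(h-\gamma)S_i\qquad\text{for all }i\ge i_*.$$
An \emph{$i$-cylinder} is a subset of $\Omega$ obtained by prescribing $\zeta_1(x_1),\dots,\zeta_i(x_i)$. Equivalently, one prescribes the element of $\xi_\rho$ containing each of the $S_i$ points
\begin{equation}\label{points}
f^{mt}x_j,\qquad 0\le t<j\le i.
\end{equation}
The $i$-cylinder containing $\bx$ has probability $\exp(-\sum_{j\le i}I_j)$. So for $i\ge i_*$, every $i$-cylinder that meets $\Omega'$ has probability at most $e^{-(h-\gamma)S_i}$.

Let $B=B_n(y,\varepsilon)$ and $i=i(n)$. We count the $i$-cylinders that contain some $\bx$ with $z(\bx)\in B$. The vector $(t_1,\dots,t_i)$ takes at most $L_1\cdots L_i=e^{o(S_i)}$ values. Once it is fixed, each point in \eqref{points} is confined to a fixed ball, because
$$d(f^{mt}x_j,\,f^{t_j+mt}y)\le r_{l_j}+\varepsilon\le2\varepsilon.$$
That ball has diameter at most $\rho/C$, so it meets at most $2^N$ elements of $\xi_\rho$. The number of cylinders is therefore at most $2^{NS_i}e^{o(S_i)}$, uniformly in $y$.

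Put $s=(h-N\log2-2\gamma)/m$. By \eqref{time}, there is $n_*$ such that for all $n\ge n_*$ and all $y$, the set $\{\bx\in\Omega'\mid z(\bx)\in B_n(y,\varepsilon)\}$ is covered by cylinders of total probability at most
$$2^{NS_i}\,e^{o(S_i)}\,e^{-(h-\gamma)S_i}\le e^{-sn}.$$
By Step 2, $z(\Omega')\subset G_K$. Hence every cover of $G_K$ by balls $B_{n_u}(y_u,\varepsilon)$ with all $n_u\ge n_*$ satisfies
$$\sum_u e^{-sn_u}\ge P(\Omega')>0.$$
Thus $\htop(f,G_K)\ge s$, and we let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measure}]
The measure $\mu$ has hyperbolic rate $\eta_l=1-\mu(\tL_l)+1/l$, so Theorem \ref{lower} applies to $K=\{\mu\}$. As $\rho\to0$, the diameter of $\xi_\rho$ tends to zero, and so $h_\mu(f^m,\xi_\rho)\to h_\mu(f^m)=m\,h_\mu(f)$ by \cite[Theorem 8.3]{Walters}. Therefore
$$\htop(f,G_\mu)\ge h_\mu(f)-\frac{N\log2}{m}.$$
Let $m\to\infty$ and combine with \eqref{upper}.
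\end{proof}

\section{Proofs of Theorem \ref{uniform} and Theorem \ref{set}}

Two orbits that stay $r_l$-close need not coincide, because \eqref{expansive} asks for more precision outside $\Lambda_l$. However, the required precision changes only by a bounded factor at each step. We supply it with a fixed number of colours, used only outside $\Lambda_l$. They cost little entropy when $\Lambda_l$ has almost full measure.

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $\lambda$ be a Lipschitz constant of $f$, and fix an integer $p\ge1+C\lambda e^a$. Let $l$ be large, with $\eta_l<1/2$, and put $r=r_l$. The set
$$X=\{x\mid f^{-j}x\in\Lambda_l\text{ for infinitely many }j\ge0\}$$
is an invariant Borel subset of $\Lambda$. For $x\in X$, let $\tau(x)=\min\{j\ge0\mid f^{-j}x\in\Lambda_l\}$, so that $\kappa(x)\le l+\tau(x)$. Give $x$ the colour
$$c(x)=\begin{cases}
*&\text{if }x\in\Lambda_l,\\
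[x]_{r_{l+\tau(x)}}\bmod p\ \in(\mathbb Z/p\mathbb Z)^N&\text{if }x\notin\Lambda_l.
\end{cases}$$
Let $\mathcal C$ be the partition of $X$ by colour.

\smallskip
\noindent\textbf{Claim.} \emph{If $x,y\in X$ satisfy $c(f^nx)=c(f^ny)$ and $d(f^nx,f^ny)\le r_l$ for all $n\in\mathbb Z$, then $x=y$.}
\smallskip

The two orbits visit $\Lambda_l$ at the same times, so $\tau_n:=\tau(f^nx)=\tau(f^ny)$. We show by induction on the value of $\tau_n$ that
\begin{equation}\label{close}
d(f^nx,f^ny)\le r_{l+\tau_n}.
\end{equation}
For $\tau_n=0$ this is assumed. If $\tau_n\ge1$, then $\tau_{n-1}=\tau_n-1$. Writing $\rho=r_{l+\tau_n}$, the induction hypothesis gives
$$d(f^nx,f^ny)\le\lambda\,r_{l+\tau_n-1}=\lambda e^a\rho\le(p-1)\rho/C.$$
By \eqref{cubes}, the vectors $[f^nx]_\rho$ and $[f^ny]_\rho$ differ by at most $p-1$ in each coordinate. They are congruent modulo $p$, so they are equal, and \eqref{close} follows. Since $r_{l+\tau_n}\le r_{\kappa(f^nx)}$, the Claim now follows from \eqref{expansive}.

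\smallskip
Let $\nu$, $m$ and $\xi$ be as in the statement. Poincar\'e recurrence gives $\nu(\Lambda_l\setminus X)=0$. Hence $\nu(X)\ge1-\eta_l$, and the invariant measure $\nu'=\nu(\,\cdot\mid X)$ gives the colour $*$ mass at least $1-\eta_l$. There are at most $p^N$ other colours, so
$$H_{\nu'}(\mathcal C)\le\gamma_l:=-\eta_l\log\eta_l-(1-\eta_l)\log(1-\eta_l)+\eta_lN\log p.$$
By the Claim, the two-sided $f^m$-iterates of the finite Borel partition $\xi\vee\bigvee_{t=0}^{m-1}f^{-t}\mathcal C$ separate the points of $X$. They therefore generate its Borel $\sigma$-algebra, and the Kolmogorov--Sinai theorem gives
$$m\,h_{\nu'}(f)=h_{\nu'}\Big(f^m,\ \xi\vee\bigvee_{t=0}^{m-1}f^{-t}\mathcal C\Big)\le h_{\nu'}(f^m,\xi)+m\gamma_l.$$

It remains to pass from $\nu'$ to $\nu$. Entropy is affine in the measure and is bounded by $\htop(f)$, which is finite for a diffeomorphism of a compact manifold. Also $\nu(X)\,h_{\nu'}(f^m,\xi)\le h_\nu(f^m,\xi)$, by concavity of the entropy of a partition. Therefore
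$$h_\nu(f)\le\nu(X)\,h_{\nu'}(f)+\eta_l\htop(f)\le\frac1m\,h_\nu(f^m,\xi)+\gamma_l+\eta_l\htop(f).$$
Since $p$ does not depend on $l$, we can choose $l$ with $\gamma_l+\eta_l\htop(f)\le\gamma$. This choice does not depend on $\nu$, $m$ or $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{set}]
Given $\gamma>0$, take $r$ from Theorem \ref{uniform}. Given $m\ge1$, take $\rho$ so small that the elements of $\xi_\rho$ have $d_m$-diameter at most $r$. Theorems \ref{lower} and \ref{uniform} give
$$\htop(f,G_K)\ge\inf_{\nu\in K}h_\nu(f)-\gamma-\frac{N\log2}{m}.$$
Let $m\to\infty$ and $\gamma\to0$. The opposite inequality is \eqref{upper}.
\end{proof}

\end{document}
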